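# Sequential open games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolt, Hedges and Zahn extended compositional game theory to Bayesian Nash equilibrium, and asked whether stronger solution concepts such as sequential equilibrium can be treated in the same way. We show that sequential equilibrium and Selten's perfect equilibrium both can, for every finite extensive form with perfect recall. We then determine exactly what a compositional treatment must remember about a part of a game. Two parts are interchangeable in every surrounding game if and only if they have the same *behaviour*. This is a relation over monomials for sequential equilibrium, and over Puiseux series for perfect equilibrium. Interchangeability is decidable.

## 1 Introduction

Compositional game theory [12] treats a part of a game as a morphism of a symmetric monoidal category, and derives the equilibria of a composite from data attached to its parts. Bolt, Hedges and Zahn [4] brought chance, mixed strategies and incomplete information into the theory. Their final theorem translates an extensive form game into a Bayesian open game with the same best responses. It leaves three gaps.

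1. Agents are unconstrained at information sets reached with probability zero. Whether the theory extends to concepts that constrain them is posed as an open question in [4].
2. The tree must be balanced, with each information set confined to one level. Padding cannot always arrange this, since chance may decide which of two players moves first and tell neither (see [20]).
3. Nothing shows that the data passed between the parts is the right data, neither too little nor too much.

The first gap matters in applications. An incumbent's threat of a price war costs nothing as long as nobody enters. In a signalling model, the beliefs that would follow an unsent message decide which messages are sent. The usual remedies are sequential equilibrium [22] and perfect equilibrium [24]. Both are defined by a limit taken over the whole game at once, so it is not evident that they can be assembled from parts.

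In this paper we close the three gaps for finite games.

- **Compositionality** (Theorems 3.2.3, 4.2.1 and 4.3.2). There is a compact closed category of open games, with external choice, in which every finite extensive form is built from agents and computations. The resulting equilibria give exactly the sequential equilibria, beliefs included. Changing the number system gives exactly the perfect equilibria, or the solution concept of [4].
- **Full abstraction** (Theorem 5.5.1). For each of the three concepts, two parts are interchangeable in all surrounding games exactly when they have the same behaviour. For the two refinements, every compositional semantics that determines equilibrium outcomes must therefore determine our behaviours.

As in [4], each information set is run by its own agent. In games with perfect recall this changes neither the sequential nor the perfect equilibria. It does change the Nash equilibria, a point addressed in [6].

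The closest earlier translation is that of Capucci, Ghani, Ledent and Nordvall Forsberg [6]. It uses external choice, and covers pure Nash equilibria of trees without chance moves. Forms of subgame perfection appear in [13, 14, 17], and a compact closed category of deterministic open games in [18]. For closed games, it is well known that limits of trembles can be replaced by infinitesimals [15, 16], and for sequential equilibrium by monomials [22, 25, 10]. The semialgebraic view goes back to [2]. We claim no novelty for that replacement. Our contributions are the compositional theory and, principally, the proof that it is optimal.

### 1.1 Technical introduction

We attach to each play a weight, possibly infinitesimal, together with a payoff vector. Such pairs form a semiring, a variant of Eisner's expectation semiring [11]. Plays and contexts are then both matrices, and the local context of a component is a derivative. The categorical laws follow from the chain rule. An analogy between open games and backpropagation was developed by Capucci [5].

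The harder question is whether all this information is needed. The order of magnitude of a tremble is not itself part of an equilibrium, and it might be an artefact of the construction. We show that a surrounding game can measure it, up to a change of the variable $\varepsilon$. Indifferent players supply unknown weights. Judges, who may sit far off the equilibrium path, check equations between these weights. Inspectors on the path make the judges' verdicts visible in the outcome.

Auxiliary players were used to impose equations on Nash equilibria by Datta [8]. The notions of full abstraction and testing come from [23, 9].

## 2 Weights and payoffs

We begin with the number systems that take the place of probabilities.

### 2.1 Three regimes

Let $\mathbb F$ be the field of germs at $0^+$ of real semialgebraic functions of a variable $\varepsilon$, ordered by their values at small $\varepsilon>0$. It is the real closure of $\mathbb R(\varepsilon)$. Each nonzero element has a Puiseux expansion, with a leading term $c\varepsilon^q$, $q\in\mathbb Q$ [1]. The bounded germs are called *finite*. They form a ring $\mathcal O$, and the limit at $0$ is a homomorphism $\mathrm{st}:\mathcal O\to\mathbb R$.

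The *monomials* are
$$\mathbb M=\{0\}\cup\{c\varepsilon^q : c>0,\ q\in\mathbb Q\}.$$
They are multiplied as usual, and their sum is the leading term of the usual sum. Taking leading terms is a semiring homomorphism $\mathbb F_{\ge0}\to\mathbb M$. A finite monomial with nonzero standard part is equal to that standard part.

**Definition 2.1.1 (Regime).** A *regime* is one of the following rows.

| regime | weights $\mathbb K$ | values $\mathbb V$ | $\rho$: finite weights $\to\mathbb V$ |
|---|---|---|---|
| Bayesian | $\mathbb R_{\ge0}$ | $\mathbb R$ | inclusion |
| sequential | $\mathbb M$ | $\mathbb R$ | $\mathrm{st}$ |
| perfect | $\mathbb F_{\ge0}$ | $\mathcal O$ | inclusion |

The last two are the *trembling* regimes. A finite weight is *negligible* if its standard part is $0$. A *mixed action* on a finite set is a family of weights with sum $1$. In the trembling regimes these weights must all be nonzero.

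In every regime $\rho$ preserves sums and products, nonzero weights are invertible, and $a/(a+b)$ is finite whenever $a\ne0$.

### 2.2 Weighted payoffs

Fix a regime and a finite nonempty set $N$ of *public players*.

**Definition 2.2.1.** The set $W=W_N$ consists of a zero element and the pairs $w=(a,u)$ with $0\neq a\in\mathbb K$ and $u\in\mathbb V^N$. We call $|w|=a$ the *weight* and $u$ the *mean* of $w$, and put $|0|=0$. Define
$$(a,u)(b,u')=(ab,\ u+u'),$$
$$(a,u)+(b,u')=\Big(a+b,\ \rho\big(\tfrac a{a+b}\big)u+\rho\big(\tfrac b{a+b}\big)u'\Big).$$
A nonzero weight $a$ is identified with $(a,0)$.

**Lemma 2.2.2.** *$W$ is a commutative semiring. The weight map is a homomorphism. So are the maps between $W_N$ and $W_{N+L}$ that delete coordinates or pad with zeros.*

*Proof.* Since $\rho$ is multiplicative, any bracketing of $\sum_j(a_j,u_j)$ gives $(a,\sum_j\rho(a_j/a)u_j)$, where $a=\sum_ja_j$. Distributivity follows from $\sum_j\rho(a_j/a)=1$. The other claims are immediate. ∎

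## 3 Open games over a regime

We keep the three components of an open game from [4], and use matrices for both plays and contexts.

### 3.1 Open games and agents

**Definition 3.1.1 (Open game).** For finite sets $X$ and $Y$, an *open game* $\mathcal G:X\to Y$ consists of

1. a set $\Sigma$ of strategy profiles;
2. a play function $P:\Sigma\to W^{X\times Y}$;
3. a best-response function $B:W^{X\times Y}\to\mathrm{Rel}(\Sigma)$.

The argument $c$ of $B$ is a *context*. A profile $\sigma$ is an *equilibrium in $c$* if $(\sigma,\sigma)\in B(c)$. We identify open games that are related by a bijection of profiles preserving $P$ and $B$.

The entry $c(x,y)$ records the weight with which the environment enters at $x$, and the payoffs it then gives for the exit $y$. We write
$$\langle P,c\rangle=\sum_{x,y}P(x,y)\,c(x,y).$$

**Definition 3.1.2 (Agent).** Let $A$ be a finite nonempty set and $i$ a player. The *agent* $\mathcal A_{A,i}:1\to A$ has the mixed actions on $A$ as its profiles, and $P(\sigma)=\sigma$. An action $a$ is *inferior* in $c$ if, for some $a'$, both $c(a)$ and $c(a')$ are nonzero and the $i$th coordinate of the mean of $c(a)$ is smaller than that of $c(a')$. We put $(\sigma,\sigma')\in B(c)$ when $\sigma'$ gives negligible weight to every inferior action.

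An open game over $W_{N+L}$ yields one over $W_N$ by *hiding* $L$. We delete the $L$-coordinates from its plays, and pad contexts with zeros.

### 3.2 Composing open games

All our composition operators are instances of one definition.

**Definition 3.2.1 (Polynomial composite).** Let $\mathcal G_j:X_j\to Y_j$ be open games, for $1\le j\le m$. Let $\xi_j$ be an $X_j\times Y_j$ matrix of indeterminates, and let $\Phi$ be an $X\times Y$ matrix of polynomials over $W$ in these indeterminates. Define $\Phi(\mathcal G_1,\dots,\mathcal G_m):X\to Y$ as follows.

1. Its profiles form the set $\prod_j\Sigma_j$.
2. Its play at $\sigma$ is $\Phi$ evaluated at $\xi_j=P_j(\sigma_j)$.
3. We have $(\sigma,\sigma')\in B(c)$ if and only if $(\sigma_j,\sigma_j')\in B_j(c_j)$ for all $j$. Here the *local context* $c_j$ is given by
$$c_j(x,y)=\frac{\partial\langle\Phi,c\rangle}{\partial\xi_j(x,y)},$$
evaluated at the same point.

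When $m=0$ we call the result a *computation*. The following choices of $\Phi$ give the basic operators.

- *Sequential composition* $\mathcal G_1;\mathcal G_2$ comes from the matrix product $\xi_1\xi_2$.
- The *tensor* $\mathcal G_1\otimes\mathcal G_2$ comes from the Kronecker product.
- *External choice* $\mathcal G_1\oplus\mathcal G_2:X_1+X_2\to Y_1+Y_2$ comes from the block diagonal matrix.
- The *feedback* of $\mathcal G:X+Q\to Y+Q$ comes from $\xi_{XY}+\sum_{0\le l<|Q|}\xi_{XQ}\,\xi_{QQ}^{\,l}\,\xi_{QY}$.

For example, the local context of $\mathcal G_1$ in $\mathcal G_1;\mathcal G_2$ is $c_1(x,y)=\sum_zP_2(\sigma_2)(y,z)\,c(x,z)$.

**Lemma 3.2.2.** *If each $\mathcal G_j$ is itself a polynomial composite $\Psi_j(\mathcal H_{j1},\mathcal H_{j2},\dots)$, then $\Phi(\mathcal G_1,\dots,\mathcal G_m)$ is the composite of the $\mathcal H_{jl}$ along the matrix $\Phi(\Psi_1,\dots,\Psi_m)$.*

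*Proof.* Profiles and plays agree. Let $\eta$ be an indeterminate belonging to $\mathcal H_{jl}$. In the nested composite, the corresponding entry of the local context is $\sum_{x,y}c_j(x,y)\,\partial\Psi_j(x,y)/\partial\eta$. By the chain rule, which holds for polynomials over any commutative semiring, this is $\partial\langle\Phi(\Psi_1,\dots,\Psi_m),c\rangle/\partial\eta$. ∎

**Theorem 3.2.3.** *Finite sets and open games form a category. It is compact closed under $\otimes$ and symmetric monoidal under $\oplus$.*

*Proof.* Take as identities, structural isomorphisms, units and counits the computations given by the usual $0$–$1$ matrices. In each axiom, every variable morphism occurs once on each side. By Lemma 3.2.2 it suffices to compare the two matrices of polynomials. They agree because the axioms hold for matrices over the commutative semiring $W[\xi]$. ∎

## 4 Extensive form

We now describe parts of game trees, translate them into open games, and identify the equilibria.

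### 4.1 Open forms

**Definition 4.1.1 (Open form).** An *open form* $\Gamma:X\to Y$ consists of a finite set $L$ of *local players* and a finite forest, with one root for each $x\in X$, carrying the following data.

1. Each internal node is a chance node or a decision node. A chance node has positive real probabilities on its children, summing to $1$.
2. Each decision node $n$ belongs to an information set $h$. This has an owner $i(h)\in N+L$ and a nonempty set $A_h$ of actions, which index the children $na$. No path meets an information set twice. Empty information sets are allowed.
3. Each leaf $\ell$ has an *exit* in $Y$ and a payoff $r(\ell)\in\mathbb R^{N+L}$.

A *game* is an open form with $X=1$.

The form $\Gamma;\Delta$ attaches to each leaf of $\Gamma$ a copy of the tree of $\Delta$ named by its exit. At the root $(x,x')$, the form $\Gamma\otimes\Delta$ plays the tree $x$ of $\Gamma$ and then the tree $x'$ of $\Delta$, and pairs the exits. The form $\Gamma\oplus\Delta$ is the disjoint union.

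In these constructions, copies of a node stay in its information set, and payoffs are added. The local players of the two forms are kept distinct, and receive nothing from the other form.

### 4.2 A general construction

Label each chance edge by its probability, and each edge from $n\in h$ to $na$ by an indeterminate $\xi_h(a)$. Over $W_{N+L}$, put
$$\Phi_\Gamma(x,y)=\sum_\ell\,(1,r(\ell))\prod(\text{labels on the path to }\ell),$$
where $\ell$ ranges over the leaves of the tree $x$ with exit $y$. Let $[\![\Gamma]\!]$ be the composite of the agents $\mathcal A_{A_h,i(h)}$ along $\Phi_\Gamma$, with $L$ hidden.

**Theorem 4.2.1.** *The translation $[\![-]\!]$ preserves sequential composition, tensor and external choice. Every $[\![\Gamma]\!]$ is built from computations and one agent per information set, using these three operators, one feedback, and hiding.*

*Proof.* Expanding the sums over leaves gives $\Phi_{\Gamma;\Delta}=\Phi_\Gamma\Phi_\Delta$, and likewise for $\otimes$ and $\oplus$. Without local players, Lemma 3.2.2 now gives the first claim.

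In general, an agent of $\Gamma$ reads only coordinates in $N+L_\Gamma$. Deleting the other coordinates commutes with differentiation and evaluation, by Lemma 2.2.2. It turns the play of $\Delta$ into the padded play of $[\![\Delta]\!]$. So the same argument applies, and symmetrically for the agents of $\Delta$.

For the second claim, let $Q$ be the set of nodes. Take the external choice of the open games
$$\mathrm{id}_h\otimes\mathcal A_{A_h,i(h)}:h\to h\times A_h$$
and the identity on the remaining elements of $X+Q$. Follow it by the computation into $Y+Q$ that sends

- $x$ to its root, and $(n,a)$ to $na$;
- a chance node to its children, with their probabilities;
- a leaf $\ell$ to its exit, with coefficient $(1,r(\ell))$.

In the feedback of this open game, the term of index $l$ sums over the leaves at depth $l$. Every depth is less than $|Q|$, so the resulting matrix of polynomials is $\Phi_\Gamma$. Apply Lemma 3.2.2 and hide $L$. ∎

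### 4.3 Relating open games to equilibrium refinements

An *equilibrium* of a game $\Gamma$ will mean an equilibrium of $[\![\Gamma]\!]$ in the context whose entries are all $1$.

Given a profile $\sigma$, let $\pi(n)$ be the product of the weights on the path to $n$, and let $\pi(h)=\sum_{n\in h}\pi(n)$. Put $V(\ell)=r(\ell)$ at leaves. At other nodes let $V$ be the average over the children, taken with the $\rho$-images of the edge weights. When $\pi(h)\ne0$, put
$$U_h(a)=\sum_{n\in h}\rho\big(\pi(n)/\pi(h)\big)\,V(na)_{i(h)}.\tag{1}$$

**Lemma 4.3.1.** *A profile $\sigma'$ is a best response to $\sigma$ if and only if, at each $h$ with $\pi(h)\neq0$, it gives negligible weight to every action that does not maximise $U_h$.*

*Proof.* Differentiating in $\xi_h(a)$ selects the paths that use $a$ at $h$, and each does so once. The local context at $a$ is therefore $\sum_{n\in h}\pi(n)\cdot(1,V(na))$. This is zero if $\pi(h)=0$. Otherwise its mean has $i(h)$th coordinate $U_h(a)$. ∎

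We recall the classical notions. The *agent form* makes each information set a separate player, with its owner's payoffs. It always has perfect recall. In the agent form:

- A real profile $b$ with beliefs $\mu$ is a *sequential equilibrium* if $(b,\mu)$ is a limit of completely mixed profiles with their Bayesian beliefs, and each $b_h$ is optimal given $b$ and $\mu$.
- A profile $b$ is *perfect* if it is a limit of completely mixed profiles against each of which every $b_h$ is optimal.

Both kinds of equilibrium exist [24, 22]. If the original game has perfect recall, they are its sequential and perfect equilibria in the usual sense. For the first this is the one-shot deviation principle for consistent assessments [19], and for the second it is due to Selten [24].

**Theorem 4.3.2.** *Let $\Gamma$ be any game, read in agent form.*

1. *In the Bayesian regime, its equilibria are its Nash equilibria.*
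2. *In the sequential regime, put $\mu_\sigma(n)=\mathrm{st}(\pi(n)/\pi(h))$ for $n\in h$. Then $\sigma\mapsto(\mathrm{st}\,\sigma,\mu_\sigma)$ maps its equilibria onto its sequential equilibria.*
3. *In the perfect regime, $\sigma\mapsto\mathrm{st}\,\sigma$ maps its equilibria onto its perfect equilibria.*

*Proof.* Part 1 is Lemma 4.3.1. For the others we use curve selection [3, Theorem 2.5.5]: a point in the closure of a semialgebraic set is the limit of a semialgebraic curve in that set. The germ of the curve has coordinates in $\mathcal O$.

For part 2, $U_h$ is the conditional payoff under $(\mathrm{st}\,\sigma,\mu_\sigma)$. By Lemma 4.3.1, it remains to show that these assessments are exactly the limits in the definition.

Given $\sigma$, divide each $\sigma_h$ by its ordinary sum in $\mathbb F$. This does not change leading terms. Letting $\varepsilon\to0$ gives the required completely mixed profiles. Conversely, apply curve selection to the set of completely mixed profiles paired with their Bayesian beliefs, and let $\sigma$ consist of the leading terms of the resulting profile. Taking leading terms preserves sums, products and quotients, so $\sigma$ has the given assessment.

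For part 3, Lemma 4.3.1 says that $\sigma$ is an equilibrium exactly when each $\mathrm{st}\,\sigma_h$ is optimal against $\sigma$, with payoffs compared in $\mathbb F$. These finitely many inequalities then hold for all small real $\varepsilon$, so $\mathrm{st}\,\sigma$ is perfect. Conversely, given a perfect $b$, apply curve selection to the set of completely mixed profiles against which every $b_h$ is optimal. ∎

**Example 4.3.3 (Entry deterrence).** After entry, an incumbent receives $-1$ for fighting and $1$ for accommodating. If entry has weight $0$, her local context is zero and she may threaten to fight. If entry has weight $\varepsilon$, her local context has entries $(\varepsilon,-1)$ and $(\varepsilon,1)$, showing only her own payoff. Fighting is then inferior.

## 5 Full abstraction

The open game $[\![\Gamma]\!]$ still contains all the internal strategies of $\Gamma$. In this section we find exactly how much of it a surrounding game can see.

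### 5.1 Surroundings and behaviours

**Definition 5.1.1 (Surrounding).** A *surrounding* $E$ of type $X\to Y$ is a game that may also contain *calls*. A call $n$ has a label $x\in X$ and children $ny$ for $y\in Y$. No path contains two calls.

The game $E[\Gamma]$ replaces each call $n$ by a copy of the tree of $\Gamma$ named by its label, and continues from each exit $y$ with the subtree at $ny$. The conventions of Section 4.1 apply.

A *test* is a surrounding whose exits are *pass* and *fail*. The form $\Gamma$ *passes* $E$ if $E[\Gamma]$ has an equilibrium in which *fail* has negligible weight.

By Theorem 4.3.2, passing is a classical property. It says that some Nash, sequential or perfect equilibrium reaches *pass* with probability one.

For a profile $\sigma$ of $\Gamma$ with play $P$, define $K_\sigma$ and $v_\sigma$ by
$$K_\sigma(x,y)=|P(x,y)|,\qquad \sum_yP(x,y)=(1,v_\sigma(x)).$$

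A *situation* $(p,k)$ consists of a nonempty set $X_0\subseteq X$, weights $p(x)$, and vectors $k(x,y)\in\mathbb V^N$, for $x\in X_0$ and $y\in Y$. In the trembling regimes we require $p(x)\ne0$. The situation defines the context $c(x,y)=p(x)\cdot(1,k(x,y))$, extended by zero outside $X_0$.

**Definition 5.1.2 (Behaviour).** The *behaviour* $\mathrm{Beh}(\Gamma)$ is the set of tuples $(p,k,K,v)$ for which $[\![\Gamma]\!]$ has an equilibrium $\sigma$ in the situation $(p,k)$ such that, for $x\in X_0$,

1. $K(x,-)=K_\sigma(x,-)$;
2. $v(x)=v_\sigma(x)$ if $p(x)\ne0$, and $v(x)\ge v_\sigma(x)$ coordinatewise if $p(x)=0$.

The inequality arises only in the Bayesian regime. Behaviours are invariant under multiplying $p$ by a nonzero weight, since this changes no mean of a local context.

### 5.2 Substitution

Let $\tau$ and $\sigma$ be profiles of $E$ and $\Gamma$. For a node $n$ of $E$, define $\pi(n)$ as before, giving the edge from a call labelled $x$ to its child $y$ the weight $K_\sigma(x,y)$. This is the total weight of the copies of $n$ in $E[\Gamma]$. Define $V$ as before, with the extra clause
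$$V(n)=v_\sigma(x)+\sum_y\rho(K_\sigma(x,y))\,V(ny)\tag{2}$$
at calls, where $v_\sigma(x)$ is padded with zeros. Define $U_g$ by (1) for the information sets $g$ of $E$.

Let $X_0$ be the set of labels that occur. Summing over the calls $n$ labelled $x$, put
$$p(x)=\sum_n\pi(n),\qquad k(x,y)=\sum_n\rho\big(\pi(n)/p(x)\big)\,V(ny)|_N,$$
with $k(x,y)=0$ if $p(x)=0$. No path has two calls, so this situation depends only on $\tau$.

**Lemma 5.2.1.** *Suppose $E$ contains a call. Then $(\tau,\sigma)$ is an equilibrium of $E[\Gamma]$ if and only if*

1. *$\sigma$ is an equilibrium of $[\![\Gamma]\!]$ in the situation $(p,k)$; and*
2. *at every information set $g$ of $E$ with $\pi(g)\ne0$, the actions that do not maximise $U_g$ have negligible weight.*

*Proof.* Substitute $\tau$ in the sum over all leaves of $E[\Gamma]$, and delete the coordinates of the local players of $E$. The paths without a call contribute a constant. The others contribute
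$$\sum_{x,y}\Phi_\Gamma(x,y)\sum_{n\text{ labelled }x}\pi(n)\cdot(1,V(ny)|_N)=\langle\Phi_\Gamma,c\rangle,$$
where $c$ is the context of $(p,k)$. Differentiating shows that the agents of $\Gamma$ have the local contexts required in 1.

Now delete instead the coordinates of the local players of $\Gamma$. At a call $n$ labelled $x$, equation (2) says that $\sum_yP(x,y)(1,V(ny))=(1,V(n))$. Hence the local context of $g$ at $a$ is
$$\sum_{n\in g}\pi(n)\cdot\big(1,\ s(n)+V(na)\big),$$
where $s(n)$ is the mean payoff already collected inside $\Gamma$ on the way to $n$. The owner's coordinate of its mean differs from $U_g(a)$ by an amount independent of $a$. ∎

### 5.3 Describing weights by equations

In this subsection the regime is trembling.

A *symmetry* $\varphi$ is a pair of automorphisms, one of $\mathbb K$ and one of the ordered ring $\mathbb V$, that fix the reals, preserve finiteness and standard parts, and commute with $\rho$. Symmetries form a group. The numerical data of an open form are real, so every behaviour is invariant under this group.

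**Lemma 5.3.1.** *For every nonzero negligible weight $t$ there is a symmetry $\varphi_t$ with $\varphi_t(\varepsilon)=t$.*

*Proof.* In $\mathbb M$, write $t=c\varepsilon^q$ with $q>0$. Put $\varphi_t(d\varepsilon^r)=dc^r\varepsilon^{qr}$, and let $\varphi_t$ act trivially on $\mathbb V=\mathbb R$.

In $\mathbb F$, the element $t$ is a positive infinitesimal, so $\varepsilon\mapsto t$ defines an isomorphism of ordered fields $\mathbb R(\varepsilon)\to\mathbb R(t)$. Since $\mathbb F$ has transcendence degree one over $\mathbb R$, it is a real closure of both fields. The isomorphism therefore extends to an automorphism of $\mathbb F$. This preserves order and fixes $\mathbb R$, so it preserves $\mathcal O$ and $\mathrm{st}$. ∎

Call a weight *proper* if it is the first coordinate of a mixed action on two points.

**Lemma 5.3.2.** *Let $w_1,\dots,w_m$ be proper weights. There is a finite system of equations, in unknowns $t,z_1,\dots,z_m$ and some auxiliary unknowns, with the following properties.*

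1. *Each side is a polynomial with nonnegative real coefficients and degree at most one in each unknown. In the sequential regime each side is nonzero.*
2. *There is a solution in proper weights with $t=\varepsilon$ and $z_j=w_j$.*
3. *Every solution in proper weights with $t$ negligible has $z_j=\varphi_t(w_j)$ for all $j$.*

*Proof.* In $\mathbb M$, write $w_j=c_j\varepsilon^{a_j/d}$ with integers $a_j\ge0$ and $d\geq1$. Take the equations $z_j^d=c_j^d\,t^{a_j}$. They suffice because $d$th roots in $\mathbb M$ are unique.

In $\mathbb F$, choose a nonzero $f\in\mathbb R[t,z]$ with $f(\varepsilon,w_j)=0$. By Thom's lemma, a root of a nonzero polynomial over a real closed field is determined by the signs of the derivatives at that root [1, Chapter 2]. So finitely many conditions $g(t,z)=0$ or $g(t,z)>0$, with $g$ a real polynomial, single out $z=w_j$ when $t=\varepsilon$. Applying $\varphi_t$ shows that, for any positive infinitesimal $t$, they single out $\varphi_t(w_j)$.

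Replace each condition $g>0$ by $g=Cs$, where $s$ is a new unknown. Here $C$ is a real number exceeding the finite element $g(\varepsilon,w_j)$, so the intended value of $s$ is proper. Then move all terms with negative coefficients to the other side.

In both regimes, remove powers by introducing copies $z'$ of the unknowns, with equations $z'=z$. ∎

### 5.4 Tests

The next lemma turns an equation between weights, however small, into a condition on the equilibrium path.

**Lemma 5.4.1.** *Work in a trembling regime. Let $E_0$ be a test. For $e$ in a finite nonempty set $\mathcal E$, let $\lambda_e,\lambda_e'$ be linear forms, with nonnegative real coefficients, in the weights $\pi(\ell)$ of the leaves of $E_0$. Call an equilibrium of $E_0[\Delta]$ balanced if* fail *has negligible weight and $\lambda_e=\lambda_e'$ for all $e$. There is a test $E$ such that, for every $\Delta$:*

1. *if $\Delta$ passes $E$, then $E_0[\Delta]$ has a balanced equilibrium;*
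2. *if $E_0[\Delta]$ has a balanced equilibrium, with all $\lambda_e\ne0$ in the sequential regime, then $\Delta$ passes $E$.*

*Proof.* Scale the equations so that all coefficients are at most $1$. For each $e$ add two local players, a *judge* and an *inspector*, with one information set each. At the root of $E$, chance chooses uniformly among $E_0$ and one *audit* for each $e$.

Below a leaf $\ell$ of $E_0$, chance picks $e$ and a side, left or right, uniformly. With probability equal to the coefficient of $\pi(\ell)$ in $\lambda_e$ (left) or $\lambda'_e$ (right), judge $e$ moves. Otherwise play ends. The exit and the payoffs of the old players are those of $\ell$.

In audit $e$, the inspector either *accepts*, which exits at *pass*, or *challenges*. After a challenge, judge $e$ moves and play exits at *fail*.

The judge's payoffs are as follows.

| action | left node | right node | audit node |
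|---|---|---|---|
| agree | 0 | 0 | 0 |
| left | 1 | −1 | 0 |
| right | −1 | 1 | 0 |
| object (sequential regime only) | 0 | 0 | 1 |

After her challenge, the inspector receives $-1$ if the judge agrees and $1$ otherwise. All unspecified payoffs are zero.

The old agents have the same functions $U_h$ as in $E_0[\Delta]$. The judge's three kinds of node have total weights $\kappa\lambda_e$, $\kappa\lambda_e'$ and $s_e\neq0$, where $\kappa$ is a positive real constant.

In the perfect regime, agreeing is optimal exactly when $\lambda_e=\lambda'_e$. In the sequential regime, it is optimal exactly when the judge's beliefs on the three kinds of node are $(\frac12,\frac12,0)$. This means that $\lambda_e=\lambda_e'\ne0$ in $\mathbb M$ and that $s_e/\lambda_e$ is negligible.

For 1, take a passing equilibrium. Every challenge has negligible weight, so accepting is optimal for each inspector. Thus
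$$1-2\rho(\text{weight of agree})\le0.$$
Agreeing therefore has non-negligible weight, so it is optimal, and $\lambda_e=\lambda'_e$. The restriction to $E_0[\Delta]$ is a balanced equilibrium.

For 2, extend the given equilibrium. Each judge gives weight $\varepsilon$ to every action other than agreeing. Each inspector challenges with weight $\varepsilon$ in the perfect regime, and with weight $\varepsilon\lambda_e$ in the sequential regime. Agreeing and accepting are then optimal, and *fail* has negligible weight. ∎

We can now test for a prescribed element of a behaviour.

**Proposition 5.4.2.** *In a trembling regime, let $(p,k,K,v)\in\mathrm{Beh}(\Gamma)$. There is a test $E$, passed by $\Gamma$, with the following property. If $\Delta$ passes $E$, then $\mathrm{Beh}(\Delta)$ contains some $(p,k,K',v')$ such that*

1. *$K'(x,y)=K(x,y)$ whenever $K(x,y)\ne0$; and*
2. *if $K'=K$, then $v'=v$.*

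*Proof.* Rescale $p$ to have sum $\frac12$. Put
$$u(x)=v(x)+\sum_y\rho(K(x,y))\,k(x,y).$$
Choose a real $C$ that exceeds by at least $1$ the absolute value of every coordinate of $k$ and $u$. Apply Lemma 5.3.2 to the following proper weights, where $x\in X_0$, $y\in Y$ and $i\in N$.

| unknown | intended value |
|---|---|
| $D_x$ | $p(x)$ |
| $F_{xy}$, for $K(x,y)\neq0$ | $K(x,y)/2$ |
| $R_{xyi}$ | $(1+k(x,y)_i/C)/2$ |
| $S_{xi}$ | $(1+u(x)_i/C)/2$ |

Define a test $E_0$ with these stages.

1. For each unknown $z$ of the resulting system, a local player with zero payoffs and a single information set chooses a bit $\omega(z)$. The weight she gives to $1$ serves as the value of $z$.
2. Chance picks $(x,i)\in X_0\times N$ uniformly. If $\omega(D_x)=0$, play ends.
3. Otherwise a *gatekeeper* moves. Her information set is owned by $i$ and reveals only $(x,i)$. She may *stop*, which ends play and pays $C(2\omega(S_{xi})-1)$ to $i$, or she may *go*.
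4. Going leads to a call labelled $x$. After exit $y$, each $j\in N$ is paid $C(2\omega(R_{xyj})-1)$.

A leaf is marked *fail* exactly when $\omega(t)=1$.

A product of distinct unknowns is the weight of the event that their bits are all $1$. So each equation of the system is linear in the leaf weights, with nonnegative coefficients. Add the equations
$$\pi(\text{go at }(x,i))=\pi(\text{stop at }(x,i)),\tag{3}$$
$$\pi(\text{call }x,\text{ exit }y)=2\,\pi(\text{call }x,\ \omega(F_{xy})=1)\quad\text{for }K(x,y)\neq0.\tag{4}$$
Let $E$ be the test that Lemma 5.4.1 provides for all these equations.

Consider any profile $(\tau,\sigma)$ of $E_0[\Delta]$. Equation (3) says that each gatekeeper plays $(\frac12,\frac12)$. The bits are independent, so (4) says that $K_\sigma(x,y)=2F_{xy}$. Given (3), the situation of $\Delta$ is
$$\tilde p(x)=\frac{D_x}{2|X_0|},\qquad \tilde k(x,y)_i=C(2\rho(R_{xyi})-1).$$
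The gatekeeper at $(x,i)$ compares
$$v_\sigma(x)_i+\sum_y\rho(K_\sigma(x,y))\,\tilde k(x,y)_i\qquad\text{with}\qquad C(2\rho(S_{xi})-1).\tag{5}$$

For $\Delta=\Gamma$, take the intended solution, let the gatekeepers play $(\frac12,\frac12)$, and let $\sigma$ witness $(p,k,K,v)$. Then $\tilde p$ is proportional to $p$, we have $\tilde k=k$, and both sides of (5) equal $u(x)_i$. By Lemma 5.2.1 this is an equilibrium. It is balanced, and in the sequential regime all sides of the equations are nonzero. So $\Gamma$ passes $E$.

Now suppose that $\Delta$ passes $E$, and take a balanced equilibrium of $E_0[\Delta]$. Then $t$ is negligible, so each unknown in the table is the image of its intended value under $\varphi=\varphi_t$. Hence $\tilde p$ is proportional to $\varphi(p)$, we have $\tilde k=\varphi(k)$, and $K_\sigma=\varphi(K)$ wherever $K\ne0$.

Each gatekeeper gives non-negligible weight to both actions, so the two sides of (5) are equal. Put $K'=\varphi^{-1}(K_\sigma)$ and $v'=\varphi^{-1}(v_\sigma)$, restricted to $X_0$. Lemma 5.2.1 and the invariance of behaviours give $(p,k,K',v')\in\mathrm{Beh}(\Delta)$. Claim 1 holds, and (5) becomes
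$$v'(x)+\sum_y\rho(K'(x,y))\,k(x,y)=u(x),$$
which gives claim 2. ∎

Without trembles the test is simpler.

**Proposition 5.4.3.** *In the Bayesian regime, let $(p,k,K,v)\in\mathrm{Beh}(\Gamma)$. There is a test that $\Delta$ passes if and only if $(p,k,K,v)\in\mathrm{Beh}(\Delta)$.*

*Proof.* Define $u$ as above. Chance selects one of the following branches, in each of which a new agent chooses between *pass* and *fail*. Throughout, $x\in X_0$.

- For each $(x,i)$ with $p(x)>0$, a branch of relative probability $p(x)$ has an agent owned by $i$. Passing calls $x$ and then pays $k(x,y)$. Failing pays $u(x)_i$ to $i$.
- For each $(x,i)$, a branch of relative probability $1$ has an agent owned by $i$. Passing pays her $v(x)_i$. Failing calls $x$, with no further payment.
- For each $(x,y)$, a branch of relative probability $1$ has a new local player. Passing pays her $K(x,y)$. Failing calls $x$, and pays her $1$ if the exit is $y$ and $0$ otherwise.

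If all these agents pass, the context of $\Delta$ is a positive multiple of that of $(p,k)$.

Passing is optimal for the third group exactly when $K_\sigma\le K$ on $X_0\times Y$. Since the rows sum to $1$, this means $K_\sigma=K$ there. Given this, passing is optimal for the second group exactly when $v_\sigma\le v$. It is optimal for the first group exactly when $v_\sigma(x)\ge v(x)$ wherever $p(x)>0$. Lemma 5.2.1 completes the proof. ∎

### 5.5 The full abstraction theorem

**Theorem 5.5.1.** *In each of the three regimes, the following are equivalent for open forms $\Gamma,\Delta:X\to Y$.*

1. *$\mathrm{Beh}(\Gamma)=\mathrm{Beh}(\Delta)$.*
2. *For every surrounding $E$, each equilibrium of either $E[\Gamma]$ or $E[\Delta]$ is matched by an equilibrium of the other. The two have the same strategies in $E$, the same weights on the nodes of $E$, and the same expected payoffs for the public players and the local players of $E$.*
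3. *$\Gamma$ and $\Delta$ pass the same tests.*

*Proof.* (1 ⇒ 2) We may assume that $E$ contains a call. Let $(\tau,\sigma)$ be an equilibrium of $E[\Gamma]$. By Lemma 5.2.1 it gives an element $(p,k,K_\sigma,v_\sigma)$ of $\mathrm{Beh}(\Gamma)$, where $K_\sigma$ and $v_\sigma$ are restricted to $X_0$. Let $\sigma'$ witness the same element for $\Delta$. Replacing $\sigma$ by $\sigma'$ changes no weight $\pi(n)$.

In the trembling regimes it changes no value $V(n)$ either. In the Bayesian regime it may lower $V(n)$, but only where $\pi(n)=0$. At a reached information set, the actions in use therefore keep their values and the others do not gain.

In all cases Lemma 5.2.1 shows that $(\tau,\sigma')$ is an equilibrium, and the value at the root is unchanged. The other direction is symmetric.

(2 ⇒ 3) The weight of *fail* is a sum of weights of leaves of $E$.

(3 ⇒ 1) In the Bayesian regime this is Proposition 5.4.3.

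In a trembling regime, call $(x,y)$ *possible* in $\Gamma$ if the tree at $x$ has a leaf with exit $y$. For any profile $\sigma$, this is equivalent to $K_\sigma(x,y)\ne0$.

The game that merely calls $\Gamma$ at $x$ has an equilibrium, by Theorem 4.3.2 and classical existence. So $\mathrm{Beh}(\Gamma)$ has an element with $X_0=\{x\}$. Applying Proposition 5.4.2(1) to these elements shows that every pair possible in $\Gamma$ is possible in $\Delta$. By symmetry, the two forms have the same possible pairs.

Now apply Proposition 5.4.2 to an arbitrary $(p,k,K,v)\in\mathrm{Beh}(\Gamma)$. The matrices $K$ and $K'$ have the same zero entries and agree elsewhere. So $K'=K$, and then $v'=v$. Thus $\mathrm{Beh}(\Gamma)\subseteq\mathrm{Beh}(\Delta)$, and the reverse inclusion is symmetric. ∎

It follows that no compositional semantics for either refinement can identify more forms than ours does.

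**Corollary 5.5.2.** *In a trembling regime, equality of behaviours is the coarsest equivalence on open forms of the same type such that*

1. *it is preserved by sequential composition, tensor and external choice; and*
2. *equivalent games $1\to\{\mathit{pass},\mathit{fail}\}$ agree on whether some equilibrium passes with probability one.*

*Proof.* A test applied to a composite of $\Gamma$ with a fixed form is itself a test applied to $\Gamma$. So Theorem 5.5.1 shows that equality of behaviours has both properties.

Conversely, the tests of Proposition 5.4.2 can be written as
$$E[\Gamma]=E_1\,;\,\big((\mathrm{id}_\Theta\otimes\Gamma)\oplus\mathrm{id}_Z\big)\,;\,E_2.$$
Here $E_1$ contains the initial chance move and stages 1–3. The sets $\Theta$ and $Z$ record its plays that do and do not make a call. The form $E_2$ contains the inspectors, the judges and all payments made by the test. Forms related by an equivalence satisfying 1 and 2 therefore pass the same tests of this kind. These are the only tests used in the proof of (3 ⇒ 1). ∎

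**Corollary 5.5.3.** *In each regime, the conditions of Theorem 5.5.1 are decidable for open forms with rational probabilities and payoffs.*

*Proof.* The theory of real closed fields with a proper convex valuation ring is complete and decidable [7], and $(\mathbb F,\mathcal O)$ is a model of it. Each regime is interpretable in this structure. The field $\mathbb R$ is $\mathcal O$ modulo infinitesimals. The semiring $\mathbb M$ is $\mathbb F_{\ge0}$ with $a,b>0$ identified when $a/b-1$ is infinitesimal.

For each of the finitely many sets $X_0$, Definition 5.1.2 is a first-order formula computable from the form. Equality of behaviours is therefore a sentence of this theory. ∎

One might hope to get by with conditional probability systems, which record the standard part of every conditional probability. Their difficulties with independence are studied in [21]. The following example shows that they are insufficient already for three exits.

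**Example 5.5.4.** For $m\ge2$, let $\Gamma_m:1\to\{0,1,2\}$ have $m$ local players and no public payoffs. Without observing the others, each player either stays, for a payoff of $1$, or strays, for a payoff of $0$. The exit is $0$ if nobody strays, $2$ if everybody strays, and $1$ otherwise.

In either trembling regime and in every situation, the equilibria are the profiles in which all straying weights are negligible. Let these weights have leading exponents $q_1,\dots,q_m>0$. The three exits then have leading exponents
$$0<\min_jq_j<\sum_jq_j.$$
So all equilibria of all the $\Gamma_m$ induce the same ordinary distribution on exits, and the same conditional probability system.

However, the ratio of the last two exponents can equal $m$ and is never smaller than $m$. The behaviours of the $\Gamma_m$ are therefore pairwise distinct. By Theorem 5.5.1, any two of these forms lead to different equilibrium outcomes in some surrounding game.

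## 6 Conclusion

Sequential and perfect equilibrium are compositional for all finite extensive forms with perfect recall, and Theorem 5.5.1 identifies the information that must cross the boundary of a part. We end with the limits of these results.

**Players and agents.** Our tests are games with perfect recall once each information set is treated as a player. Some of these players share the payoffs of a public player. If surroundings must instead preserve the perfect recall of each public player, equal behaviours still guarantee interchangeability. We do not prove the converse for that smaller class.

**Other solution concepts.** The question in [4] also mentions perfect Bayesian equilibrium, which has several inequivalent definitions. We have not treated these, nor quasi-perfect or proper equilibrium.

**Infinite games.** Finiteness is used both in curve selection and in describing a behaviour by finitely many equations. Games with a continuum of actions would need different arguments.
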